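\documentclass[prl,twocolumn,nofootinbib,aps,floatfix]{revtex4}

\usepackage{amsthm,amsmath,amssymb,amsfonts,bm}

\newtheorem{result}{Result}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\def\bq{{\bf q}}
\def\bu{{\bf u}}
\def\bs{{\boldsymbol\sigma}}
\def\D{{\Delta}}
\def\vf{{\varphi}}
\def\ve{{\varepsilon}}

\begin{document}

\title{A linear bound on the Coulomb branch dimensions\\
of 4d N=2 superconformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\cN=2$ superconformal field theories with a freely generated Coulomb branch chiral ring and the standard behavior at the singular locus, we show that the dimension $\D$ of every generator of a rank $r$ theory obeys
\begin{align}
\D<12\,r \quad\text{for all } r,
\qquad\qquad
\D\le 10\,r+O(r/\ln r)\quad\text{as } r\to\infty .
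\nonumber
\end{align}
The previous bound grows like $r\ln\ln r$. Since $\D=6r$ occurs at every rank, the true growth of the maximal dimension is linear. The constant $10$ is the best that the cyclotomic constraints used in the proof can give. It follows that the central charges satisfy $2a-c<6r^2$, which rules out families of theories with $a\simeq c\sim r^2\ln\ln r$.
\end{abstract}

\maketitle

The dimensions of the generators of the Coulomb branch (CB) chiral ring are among the few data of a 4d $\cN=2$ superconformal field theory (SCFT) that can be constrained without knowing how the theory was constructed. The constraints come from the special K\"ahler (SK) geometry of the CB \cite{SW}, and above all from the integrality of its electric-magnetic duality monodromies. In this way Argyres and Martone \cite{AM}, and independently Caorsi and Cecotti \cite{CC}, showed that at rank $r$ every such dimension has the form
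\begin{align}\label{old}
\D=n/m\ge1,\qquad \gcd(n,m)=1,\qquad \vf(n)\le 2r ,
\end{align}
with $\vf$ the Euler totient function. The largest number passing this test grows like $2e^\gamma r\ln\ln r$, where $\gamma$ is Euler's constant. It was asked in \cite{AM} whether some family of SCFTs follows this growth, with central charges $a\simeq c\sim r^2\ln\ln r$.

The different dimensions of one theory also constrain each other \cite{AM,CC,Cecotti,ACDMMS}, and the allowed $r$-tuples have been tabulated through rank 4 in \cite{ACDMMS}. To our knowledge these relations have not been used to lower the large-rank bound. Perlmutter's bound on AdS scale separation \cite{Perlmutter}, for example, rests on \eqref{old}. He observed that at certain ranks the largest value in \eqref{old} would have to be accompanied by a parametrically small dimension, and he posed the large-rank study of the relations as an open problem.

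We show here that the superlinear growth does not occur. The idea is to use integrality twice. If the largest dimension is an integer $n$, Galois conjugation forces one of the two numbers $k+1$ and $n+1-k$ into the spectrum, for every $0<k<n$ prime to $n$. Whichever one occurs must itself satisfy \eqref{old}. An elementary sieve produces a $k$ for which both numbers have totient at least about $n/5$, so $n$ is at most about $10r$.

The Galois condition, Result \ref{galois} below, is essentially known. It was found for non-singular coordinate axes in \cite{CC}. It was extended to singular axes in \cite{Cecotti,ACDMMS}, using an SK stratification assumed to persist in all codimensions. Since we cannot control how singular the axes are, we first give a direct proof of it which needs no stratification. The new results are the linear bound \eqref{main} and the optimality statement, Result \ref{optimal}.

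\subsection{Coulomb branch geometry}

We use the framework of \cite{AM}; see \cite{Freed} for SK geometry. The CB has coordinates $\bu=(u^1,\ldots,u^r)$ of dimensions $\D_j$. Dilatations and $U(1)_R$ rotations act by $\lambda\circ\bu=(\lambda^{\D_1}u^1,\ldots,\lambda^{\D_r}u^r)$. Away from the locus $\cV$ of metric singularities, the charges $\bq$ form a flat bundle of rank $2r$ lattices. It carries a non-degenerate Dirac pairing $\langle\cdot,\cdot\rangle$, which need not be principal. The central charge is $Z_\bq=\bq^T\bs$, where $\bs$ is the holomorphic SK section. We extend $Z_\bq$ linearly to real and complex $\bq$.

In any real symplectic basis of charges we can write $\bs=(a^D_\alpha,a^\alpha)$. The $a^\alpha$ are then local coordinates, $\tau_{\alpha\beta}=\partial a^D_\alpha/\partial a^\beta$ is symmetric, and the metric is
\begin{align}
ds^2=Y_{\alpha\beta}\,da^\alpha d\bar a^\beta,\qquad Y={\rm Im}\,\tau>0 .
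\end{align}
We write $\|\cdot\|$ for the norm of a vector or covector in this metric, and $|\cdot|$ for its Euclidean norm in the coordinates $u^j$.

Continuation along scaling orbits gives $\bs(\lambda\circ\bu)=\lambda\,\bs(\bu)$. So the Euler vector field $\cE=\sum_j\D_ju^j\partial_j$ equals $a^\alpha\partial/\partial a^\alpha$, and $a^D=\tau a$. The K\"ahler potential, which is a constant multiple of $\langle\bs,\bar\bs\rangle$, is therefore
\begin{align}\label{K}
K={\rm Im}(a^D_\alpha\bar a^\alpha)=\|\cE\|^2 .
\end{align}

\subsubsection{Behavior at the metric singularities}

All our bounds hold under the following three assumptions.

(i) The CB is $\C^r$, all $\D_j\ge1$, and $\cV$ is a scale-invariant closed analytic hypersurface.

(ii) The section $\bs$ has a well-defined value at each point $\bu_*$ of $\cV$. That is, there are a ball $U$ centered at $\bu_*$ and a single-valued flat section $\bs_*$ on $U\setminus\cV$ such that $\bs(\bu)\to\bs_*$ as $\bu\to\bu_*$. The limit is taken in flat frames on finitely many simply connected sectors covering $U\setminus\cV$. At a regular point the same statement holds trivially.

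(iii) Outside an analytic set of codimension at least two in $\C^r$, each point of $\cV$ has a neighborhood on which the norms $\|du^j\|$ are bounded.

Properties (i) and (ii) are the ones used in \cite{AM}. Property (iii) is not spelled out there, but it is part of the standard description of a generic singular vacuum \cite{ALM,AMstrat,Cecotti}. The infrared theory at such a vacuum consists of $r-1$ free vector multiplets and a rank 1 theory. The metric along $\cV$ stays non-degenerate. The transverse metric behaves as $|t|^{2/\delta-2}|dt|^2$, times $\ln(1/|t|)$ in the infrared-free cases, where $\delta$ is the infrared dimension of the transverse coordinate $t$. Thus (iii) expresses the unitarity bound $\delta\ge1$, which holds for every Kodaira type.

Positivity of the metric spreads (iii) to the whole CB. For a holomorphic one-form $\xi=\xi_\alpha da^\alpha$,
\begin{align}
\|\xi\|^2=\max_{v\in\C^r}\left\{2\,{\rm Re}(v^\alpha\xi_\alpha)-Y_{\alpha\beta}v^\alpha\bar v^\beta\right\}.
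\end{align}
For fixed $v$ the expression in braces is pluriharmonic. Hence $\|du^j\|^2$ is plurisubharmonic on $\C^r\setminus\cV$. (This is a form of the familiar positivity of Hodge bundles.) A plurisubharmonic function extends across an analytic set if it is locally bounded above there, and it always extends across an analytic set of codimension at least two \cite{GR}. By (iii), $\|du^j\|^2$ extends to a plurisubharmonic function on $\C^r$, so it is locally bounded everywhere. Moreover \eqref{K} gives $\D_j|u^j|=|du^j(\cE)|\le\|du^j\|\sqrt K$. We conclude:

\begin{result}\label{metric}
Near any point $\bu_*$ there is a constant $C$ such that $\|\xi\|\le C|\xi|$ for all covectors $\xi$. If $\bu_*\ne0$, then $K$ is bounded away from zero near $\bu_*$.
\end{result}

\subsubsection{Locally invariant charges}

Fix $\bu_*\neq0$ and a ball $U$ as in (ii). Let $\Lambda_*$ be the lattice of charges which are single valued on $U\setminus\cV$, that is, fixed by all the local monodromies. These are linear conditions with integer coefficients, so the single-valued real and complex charges form $\Lambda_*\otimes\R$ and $\Lambda_*\otimes\C$. For such a charge $Z_\bq$ is single valued, and by (ii) it is bounded near $\bu_*$. It therefore extends holomorphically to a neighborhood of $\bu_*$.

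The linear form $\langle\,\cdot\,,\bar\bs_*\rangle$ is one of these complex charges. Its central charge at $\bu_*$ is $\langle\bs_*,\bar\bs_*\rangle$. This is proportional to the limit of $K$, and is non-zero by Result \ref{metric}.

Now let $\bq$ be a non-zero element of $\Lambda_*\otimes\R$. Near any regular point we can choose a real symplectic basis in which $Z_\bq=a^1$. Then
\begin{align}
h:=\|dZ_\bq\|^{-2}=\frac1{(Y^{-1})^{11}}
=\min_{v\in\R^r,\ v^1=1}Y_{\alpha\beta}v^\alpha v^\beta .
\end{align}
So $h$ is a smooth function on $U\setminus\cV$ which is locally a minimum of pluriharmonic functions.

Restrict $h$ to a complex line through $\bu_*$ not contained in $\cV$, with coordinate $t$ vanishing at $\bu_*$. On a small punctured disk $h$ is superharmonic, so its average over a circle of radius $|t|$ is a concave function of $\ln|t|$. This average can thus grow at most like $\ln(1/|t|)$ as $t\to0$. If $dZ_\bq$ vanished at $\bu_*$, Result \ref{metric} would give $h\ge {\rm const}\cdot|t|^{-2}$, a contradiction. We have shown:

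\begin{result}\label{inject}
For $\bu_*\ne0$, the linear form $\bq\mapsto Z_\bq(\bu_*)$ does not vanish identically on $\Lambda_*$, and the real-linear map $\bq\mapsto dZ_\bq(\bu_*)$ is injective on $\Lambda_*\otimes\R$.
\end{result}

\noindent The second statement has a counterpart in the theory of N\'eron models of Lagrangian fibrations \cite{Schnell,dCKS}. The argument above does not require a total space over $\cV$.

\subsection{U(1)$_{\bf R}$ monodromy of a coordinate axis}

Take $\bu_*\ne0$ on the $u^\ell$ axis. The $U(1)_R$ rotation $g$ through the angle $2\pi/\D_\ell$ fixes $\bu_*$ and preserves $U\setminus\cV$. Transport charges from $\bu$ to $g\bu$ along the $U(1)_R$ orbit. These paths avoid $\cV$ and depend continuously on $\bu\in U\setminus\cV$, so single-valued charges go to single-valued charges. This defines an automorphism $M$ of the lattice $\Lambda_*$ with
\begin{align}\label{equiv}
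Z_{M\bq}(g\bu)=\mu\,Z_\bq(\bu),\qquad \mu=e^{2\pi i/\D_\ell}.
\end{align}

Setting $\bu=\bu_*$ shows that the non-zero linear form of Result \ref{inject} is an eigenvector of $M^T$. So $\mu$ is an eigenvalue of $M$. Differentiating \eqref{equiv} at $\bu_*$ gives
\begin{align}
\partial_jZ_{M\bq}(\bu_*)=\bar\nu_j\,\partial_jZ_\bq(\bu_*),
\qquad \nu_j=e^{2\pi i(\D_j-1)/\D_\ell}.
\nonumber
\end{align}
By Result \ref{inject}, this identifies $M$ with the restriction of ${\rm diag}(\bar\nu_j)$ to an invariant real subspace of $\C^r$. The characteristic polynomial of $M$ therefore divides $\prod_j(w-\nu_j)(w-\bar\nu_j)$.

That characteristic polynomial is monic and integral, and its roots have unit modulus. By Kronecker's theorem it is a product of cyclotomic polynomials. Hence $\mu$ is a root of unity, and its Galois conjugates are also eigenvalues of $M$. Each of them must be some $\nu_j$ or $\bar\nu_j$, which is the condition of \cite{CC,Cecotti,ACDMMS}:

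\begin{result}\label{galois}
Each $\D_\ell$ is rational. If $\D_\ell=n/m$ in lowest terms, then for every $k$ prime to $n$ there is a $j$ such that
\begin{align}\label{G}
m(\D_j-1)\in\pm k+n\Z .
\end{align}
\end{result}

\noindent One $j$ accounts for at most two classes $k$ modulo $n$, so counting classes gives back \eqref{old}. For gauge theories, \eqref{G} is closely related to the classical fact that the positive integers below the Coxeter number and prime to it are exponents \cite{Springer}.

\subsection{The largest scaling dimension}

From now on let $n/m$, in lowest terms, be the \emph{largest} dimension of the theory. Then $0\le m(\D_j-1)<n$ for every $j$. So for $0<k<n$, condition \eqref{G} says that $m(\D_j-1)$ equals $k$ or $n-k$. Writing
\begin{align}\label{xy}
x=m+k,\qquad y=m+n-k,
\end{align}
we see that $x/m$ or $y/m$ is in the spectrum.

The numerator of $x/m$ is $x/d$ with $d=\gcd(x,m)$, and $\vf(x/d)\ge\vf(x)/d\ge\vf(x)/m$. The same holds for $y$. Applying \eqref{old} to whichever fraction occurs gives
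\begin{align}\label{pair}
2rm\ \ge\ \min\{\vf(x),\vf(y)\}
\end{align}
for \emph{every} $0<k<n$ prime to $n$. It remains to choose $k$ well.

\subsubsection{Totients of complementary pairs}

When $6$ divides $n$, both $x$ and $y$ are even and one of them is a multiple of 3. We now show that the effect of all the other primes can be made small, using inclusion-exclusion and an averaging argument. The letter $p$ always denotes a prime.

Fix $z\ge7$ and an interval $I\subset(0,n)$ of length $H$. Define
\begin{align}
Q&=\prod_{p\le z}p, &
B&=\prod_{p|n,\ p>z}\frac{2p}{p-1},
\nonumber\\
S_1&=\sum_{z<p\le2n}\frac1{p-1}, &
S_2&=\sum_{p>z}\frac1{(p-1)^2},
\nonumber\\
\ve&=\frac{QB}H, &
F&=\frac{2(S_2+\ve S_1)}{1-\ve},
\end{align}
and suppose that $\ve<1$.

By the Chinese remainder theorem there is an odd class $k_0$ modulo $Q$ with
\begin{align}
k_0&\not\equiv0,\ m+n &&\pmod 3,\nonumber\\
k_0&\not\equiv0,\ m+n,\ -m &&\pmod p,\quad 5\le p\le z .\nonumber
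\end{align}
If $k\equiv k_0$ modulo $Q$, then $k$ is prime to $Q$. Among the primes up to $z$, only 2 and 3 can then divide $x$, and only 2 can divide $y$.

Let $\cK$ be the set of integers $k\in I$ which lie in this class and are prime to $n$. Let $s$ be the number of primes $p>z$ dividing $n$, and put
\begin{align}
X=\frac HQ\prod_{p|n,\ p>z}\Big(1-\frac1p\Big),
\qquad\text{so that}\quad \ve X=2^s .
\nonumber
\end{align}
The number of integers of $I$ in a class modulo $d$ differs from $H/d$ by at most 1. Inclusion-exclusion over the $s$ primes therefore gives $|\cK|\ge X-2^s=(1-\ve)X>0$.

In the same way, at most $X/(p-1)+\ve X$ elements of $\cK$ lie in any one class modulo a prime $p>z$. Indeed the main term is $X/p$ if $p\nmid n$, it is $0$ or $X/(p-1)$ if $p|n$, and the error is at most $2^s$.

Now consider
\begin{align}
f(k)=\sum_{p|x,\ p>z}\frac1{p-1}+\sum_{p|y,\ p>z}\frac1{p-1}.
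\end{align}
Each condition $p|x$ or $p|y$ puts $k$ in one class modulo $p$, and $0<x,y<2n$. The sum of $f$ over $\cK$ is thus at most $2X(S_2+\ve S_1)$. So some $k\in\cK$ has $f(k)\le F$. Since $1-1/p\ge e^{-1/(p-1)}$, the product formula for $\vf$ gives:

\begin{result}\label{sieve}
If $\ve<1$, there is a $k\in I$ prime to $n$ for which
\begin{align}
\vf(x)\ge\tfrac13\,e^{-F}x,\qquad \vf(y)\ge\tfrac12\,e^{-F}y .
\nonumber
\end{align}
\end{result}

\subsubsection{The linear bound}

For $z\ge7$ and $n\ge4$ we have the estimates
\begin{align}\label{est}
B<\tfrac32\,n^{1/4},\qquad S_2<\tfrac1{21},\qquad S_1<\ln\ln2n .
\end{align}
For the first, $2p/(p-1)<p^{1/4}$ when $p\ge23$. For $p=11,13,17,19$ the ratios of the two sides exceed 1, and their product is less than $1.46$. For the second, a prime $p>7$ is $6j\pm1$ with $j\ge2$, and $(p-1)^2>(6j-5)(6j+1)$. The sum $\sum_{j\ge2}2/[(6j-5)(6j+1)]$ telescopes to $1/21$. The third follows from the inequality
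\begin{align}
\sum_{p\le w}\frac1p<\ln\ln w+0.262+\frac1{\ln^2w}\qquad(w>1)
\nonumber
\end{align}
of \cite{RS}. Dropping the primes up to 7 lowers this sum by more than $1.17$, and replacing $1/p$ by $1/(p-1)$ in the remaining terms raises it by less than $1/10$.

We first bound $n/m$ at every rank. If $n$ has at most eight distinct prime factors, then
\begin{align}
\frac{\vf(n)}n\ge\prod_{p\le19}\Big(1-\frac1p\Big)=\frac{1658880}{9699690}>\frac16 ,
\nonumber
\end{align}
and \eqref{old} already gives $n<12r$.

Otherwise $n\ge\prod_{p\le23}p=223092870>120^4$. Take $z=7$, so $Q=210$, and take $I=[9n/16,\,5n/8]$, so $H=n/16$. Then $\ve<5040\,n^{-3/4}$ by \eqref{est}. Both $n^{-3/4}$ and $n^{-3/4}\ln\ln2n$ decrease in this range. Evaluating them at $n=120^4$, where $\ln\ln 2n<3$, gives $\ve<0.003$ and $\ve S_1<0.009$. Hence
\begin{align}
F<\frac{2\,(1/21+0.009)}{0.997}<0.114<\ln\frac98 .
\nonumber
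\end{align}
For $k\in I$ we have $x>9n/16$ and $y>3n/8$. Result \ref{sieve} then supplies a $k$ with $\vf(x)>n/6$ and $\vf(y)>n/6$. By \eqref{pair}, $n/m<12r$.

For the asymptotic bound we may suppose $n/m>10r$, so that $n>10r$ is large. Take $z=\frac13\ln n$ and $I=[3n/5,\ 3n/5+n/\ln n]$. The elementary bound $Q\le4^z$ gives $Q<n^{1/2}$, so $\ve<\frac32n^{-1/4}\ln n$. Also $S_2=O(1/z)$, and therefore $F=O(1/\ln n)$. By Result \ref{sieve} there is a $k$ for which $\vf(x)$ and $\vf(y)$ are both at least $\frac n5\,(1-O(1/\ln n))$. Then \eqref{pair} gives $n/m\le10r\,(1+O(1/\ln r))$.

Together these prove the {\bf main result:} under assumptions (i)--(iii), every CB dimension of a rank $r$ SCFT obeys
\begin{align}\label{main}
\D_j&<12\,r &&\text{for all } r,\nonumber\\
\D_j&\le10\,r+O(r/\ln r) &&\text{as } r\to\infty,
\end{align}
where the implied constant is absolute.

\subsection{Excluded and extremal $r$-tuples}

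The uniform bound $12r$ cuts into the list \eqref{old} only at ranks above $10^7$. Repeated use of Result \ref{galois} has an effect much earlier. As an example we show that $\D=210$, the largest value \eqref{old} allows at rank 24, cannot occur at that rank.

Suppose it did. Each of the 24 pairs $\{k+1,211-k\}$, with $k$ prime to 210, would supply exactly one dimension. So every $\D_j-1$ would be a positive integer below 210 and prime to it. The values 192 and 198 are forbidden by \eqref{old}. The pair $\{14,198\}$ therefore supplies 14.

Now consider the pair $\{98,114\}$. If 98 occurs, \eqref{G} with $k=5$ requires $\D_j-1=103$ or $191$, so 104 occurs. If 114 occurs, $k=5$ requires the dimension 110, and then $k=7$ for the dimension 110 again requires 104. But $\vf(104)=48$, so \eqref{G} for the dimension 104 needs all 24 numbers $\D_j-1$ to be prime to 104. One of them is 13, which is a contradiction.

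One might hope that longer chains of this kind would lower the constant 10 in \eqref{main}. They cannot. Let $N\ge30$ be the product of the primes up to some bound, and let $L=N/5$, which is a multiple of 6. Consider the tuple of distinct dimensions $e+1$, where $e$ runs over $N-1$ and all positive integers of the following four types:
\begin{align}
&e\equiv5\ (6),\ \ e<2L; && e\equiv5\ (6),\ \ e<3L,\ \ \gcd(e,N)=1;\nonumber\\
&e\equiv1\ (6),\ \ e<L;  && e\equiv1\ (6),\ \ e<2L,\ \ \gcd(e,N)=1.\nonumber
\end{align}
The left column contains $L/2=N/10$ numbers. All the others are below $N$ and prime to it. So the length of the tuple satisfies
\begin{align}\label{len}
N/10\le r\le N/10+\vf(N).
\end{align}
We check \eqref{G} for each of its entries $d$.

If $6$ divides $d$, each pair of classes $\pm k$ prime to $d$ has a representative $0<k<d$ with $k\equiv5$, and hence $d-k\equiv1$, modulo 6. For $d\le3L$, either $k<2L$ or $d-k<L$, so the left column contains $k$ or $d-k$. For $d=N$, either $k<3L$ or $d-k<2L$, so the right column does.

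Otherwise $d\equiv2$ modulo 6 and $d<2L$. Each pair $\pm k$ then has an odd representative $0<k\le d/2<L$. If $k\equiv1$ or $5$ modulo 6, it is in the left column. If $k\equiv3$, then $d-k\equiv5$ and $d-k<2L$, so $d-k$ is in the left column.

Since $\vf(N)/N\to0$ along this sequence of $N$, \eqref{len} gives:

\begin{result}\label{optimal}
There are integer $r$-tuples, with $r\to\infty$, which satisfy all the conditions \eqref{G} and have $\max_j\D_j/r\to10$.
\end{result}

\noindent We do not claim that these tuples belong to SK geometries. They show that a smaller constant requires information beyond Result \ref{galois}.

\subsection{Growth at large rank}

Let $\D_{\rm max}(r)$ be the largest CB dimension among rank $r$ SCFTs obeying (i)--(iii). The rank $r$ Minahan-Nemeschansky $E_8$ theory \cite{MN,AT} is such a theory. Its CB is the $r$-th symmetric power of the flat cone $\C/\Z_6$, and its dimensions are $6,12,\ldots,6r$. Therefore
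\begin{align}
6r\le\D_{\rm max}(r)<12r,\qquad
\limsup_{r\to\infty}\frac{\D_{\rm max}(r)}r\le10 ,
\end{align}
which fixes the order of growth of $\D_{\rm max}$.

It was suggested in \cite{CC} that all the values \eqref{old} might be realized. At large rank this fails for a positive fraction of the $O(r)$ integer values. For instance, every multiple $n$ of $30030$ between $10.1\,r$ and $10.4\,r$ has $\vf(n)\le5760\,n/30030<2r$, and all of these are excluded by \eqref{main} when $r$ is large.

Inserting \eqref{main} in the sum rule $2a-c=\frac14\sum_j(2\D_j-1)$ of \cite{ST,Martone} gives
\begin{align}
2a-c<6r^2,\qquad 2a-c\le(5+o(1))\,r^2 .
\end{align}
Any large-rank family with $a/c\to1$ thus has $c\le(5+o(1))r^2$. Under our assumptions, this answers the question of \cite{AM} about families with $a\simeq c\sim r^2\ln\ln r$ in the negative. Read in the other direction, it says that such a family has at least $(1-o(1))\sqrt{c/5}$ CB generators. This removes the factor $(\ln\ln c)^{-1/2}$ from the corresponding count in \cite{Perlmutter}.

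We have not determined the asymptotic value of $\D_{\rm max}(r)/r$ between 6 and 10. The proof of Result \ref{galois} uses only the charges which are invariant near a coordinate axis. The interacting infrared theory on a singular axis is a natural place to look for the further constraints needed to close this gap.

\end{document}
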